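\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\BER}{\epsilon^{\mathrm{Bayes}}}

\begin{document}

\title{A Short Proof of Empirically Estimable Classification Bounds Based on a Rooted Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berisha, Wisler, Hero and Spanias showed that the Bayes error of a binary classification problem lies between two numbers that can be consistently estimated by counting edges of a minimal spanning tree. The difficulty of their result lies in a limit theorem of Henze and Penrose, whose proof rests on the minimal spanning forest of a Poisson process. In this paper we give a short, self-contained proof of the whole result, with almost sure convergence, for arbitrary densities, priors and dimension. We root the tree and assign each edge to its endpoint farther from the root. A sum over edges then becomes an ordinary sample average, and no local limit of the tree is needed.
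\end{abstract}

\section{Introduction}

A bound on classification error is most useful when it can be evaluated from data alone. Suppose that two classes have densities $f_0$ and $f_1$ on $\R^d$ and prior probabilities $p\in(0,1)$ and $q=1-p$. The smallest error probability of any classifier is the Bayes error rate (BER),
\begin{equation}
\BER=\int \min\{pf_0(\x),\,qf_1(\x)\}\,d\x .
\label{eq:ber}
\end{equation}
The main result of Berisha, Wisler, Hero and Spanias \cite[Theorems 1 and 2]{BWHS} has two parts. The BER is bounded above and below in terms of a divergence between $f_0$ and $f_1$, and both bounds are almost sure limits of explicit functions of the Friedman--Rafsky (FR) statistic \cite{FR}. This statistic counts the edges that join different classes in the minimal spanning tree (MST) of the pooled sample.

The two parts differ greatly in depth. The inequalities have a classical two-line proof, which we recall and do not claim to shorten. The convergence, which makes the bounds estimable, is obtained in \cite{BWHS} by quoting a theorem of Henze and Penrose \cite{HP}.

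In this paper we prove both parts without that theorem. The argument has three features: (1) it needs only two deterministic facts about the MST, each proved by exchanging one edge; (2) it uses no Poisson process, no Lebesgue differentiation and no analysis at the scale of the distance between neighboring points; (3) it never asks how the tree changes when a point is added or moved. Its tools are the strong law of large numbers, Lusin's theorem and the bounded differences inequality.

\subsection{Related work}

Earlier work bears on this paper in three ways: through limit theorems for the FR statistic, through consistency proofs for nearest neighbor methods, and through inequalities for the BER.

Henze and Penrose \cite{HP} find the limit of expected sums over MST edges by a local analysis at Lebesgue points of the densities. They rely on the results of Aldous and Steele \cite{AS} on the minimal spanning forest of a Poisson process, in which a typical point has mean degree two. Arias-Castro and Pelletier \cite{AP} adapt that proof to directed graphs with bounded degrees, asymptotically constant out-degree, and edges of length of order $N^{-1/d}$, where $N$ is the sample size. Their use of a constant out-degree is the closest precedent for our argument, but they retain the local analysis and refer to \cite{HP} for the MST. Bhattacharya \cite{Bh} extends the limit to stabilizing graphs, in probability and for Poisson sample sizes. Sekeh \emph{et al.} \cite{SNMH} study rates under H\"older conditions.

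For nearest neighbor graphs, the use of a degree bound to pass from continuous to measurable functions goes back to Stone \cite{Stone}. Azadkia and Chatterjee \cite{AC} combine it with Lusin's theorem and bounded differences, and we borrow this combination. The consistency theorems of Deb, Ghosal and Sen \cite{DGS} and of Huang and Sen \cite{HS} allow the MST. However, their statistics divide the contribution of each vertex by its degree, so they do not give the limit of the FR count.

The inequalities in Section III are those between the BER, the asymptotic nearest neighbor error and the Bhattacharyya coefficient; see Cover and Hart \cite{CH}, Devijver \cite{Dev} and \cite[Ch.~3]{DGL}.

Our remaining ingredients are also known. The degree bound for the MST is classical. The separation of the endpoints of long edges appears, in terms of Prim's algorithm, in Kozma, Lotker and Stupp \cite{KLS}. Independent labeling of a pooled sample is used in \cite{HP,Bh}, and the binomial estimate that we use in place of Poissonization comes from the method of types \cite[Ch.~11]{CT}. Our contribution is the observation that, once the tree is rooted, these elementary facts suffice for the full theorem. We are not aware of an earlier proof along these lines.

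Section II states the limit theorem and explains its proof. Section III derives the estimable bounds on the BER, and Section IV treats a mismatch between training and test distributions. Section V concludes. Complete proofs are in the appendices.

\section{The Divergence Measure and Its Estimator}

Fix Borel versions of the densities, and define
\[
\phi=pf_0+qf_1,\qquad r=\frac{pf_0-qf_1}{\phi},
\]
with $r=0$ where $\phi=0$. Then $|r|\le1$. If class 0 is given the sign $+1$ and class 1 the sign $-1$, then $r(\x)$ is the posterior mean of the sign at $\x$. Write $\E u=\int u\phi\,d\x$. The two forms of the divergence used in \cite{BWHS} are
\begin{align}
\Dt_p&=\int\frac{(pf_0-qf_1)^2}{pf_0+qf_1}\,d\x=\E r^2, \label{eq:Dt}\\
D_p&=\frac{\Dt_p-(p-q)^2}{4pq}=1-\frac{1-\Dt_p}{4pq}. \label{eq:D}
\end{align}

Take two independent i.i.d.\ sequences with densities $f_0$ and $f_1$. Pool the first $m\ge1$ terms of the former and the first $n\ge1$ terms of the latter into points $\x_1,\dots,\x_N$, where $N=m+n$. Almost surely the interpoint distances are positive and distinct, so the Euclidean MST $T$ is unique. Let $\C_{m,n}$ be the number of its edges that join different classes. The following is Theorem 1 of \cite{BWHS}, and we prove it in Appendix A.

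\begin{theorem}\label{thm:limit}
With probability one, along every sequence of sample sizes with $N\to\infty$ and $m/N\to p$,
\[
1-\frac{2\,\C_{m,n}}{N}\to\Dt_p
\quad\text{and}\quad
1-\frac{N\,\C_{m,n}}{2mn}\to D_p .
\]
\end{theorem}

\subsection{The role of the root}

Let $s_i\in\{+1,-1\}$ be the sign of the class of $\x_i$, and put $r_i=r(\x_i)$. The proof is the chain
\begin{align}
N-1-2\,\C_{m,n}
&=\sum_{\{i,j\}\in T}s_is_j \label{eq:c1}\\
&=\sum_{\{i,j\}\in T}r_ir_j+o(N) \label{eq:c2}\\
&=\sum_{i=1}^N r_i^2+o(N), \label{eq:c3}
\end{align}
followed by the strong law. Line (\ref{eq:c1}) is an identity, and (\ref{eq:c2}) replaces signs by their means.

The saving over earlier proofs is in (\ref{eq:c3}). On most edges $r_i$ is close to $r_j$. If each edge is shared equally between its endpoints, the sum becomes approximately $\frac12\sum_i\deg(i)\,r_i^2$, and one has to determine the local mean degree of a random MST. Instead we choose a root and give each edge entirely to its child endpoint. Every vertex except the root then receives exactly one edge, whatever the shape of the tree, and the weights $\deg(i)$ never appear.

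\section{Estimable Bounds on the Bayes Error}

We can now state the main result of \cite{BWHS}, namely its Theorem 2 together with the estimates of both bounds. The proof is in Appendix B. We write $a_+=\max\{a,0\}$.

\begin{theorem}\label{thm:ber}
For all densities $f_0,f_1$ and all $p\in(0,1)$,
\begin{equation}
\frac12-\frac12\sqrt{\Dt_p}\;\le\;\BER\;\le\;\frac12-\frac12\Dt_p .
\label{eq:bounds}
\end{equation}
In the limit of Theorem \ref{thm:limit}, the statistics
\[
\frac12-\frac12\sqrt{\Big(1-\frac{2\,\C_{m,n}}{N}\Big)_+}
\qquad\text{and}\qquad
\frac{\C_{m,n}}{N}
\]
converge almost surely to the lower and the upper bound, respectively.
\end{theorem}

The exceptional null event does not depend on the sequence of sample sizes. The theorem therefore also covers an i.i.d.\ labeled training set, in which the class sizes are random.

\subsection{Relationship to the Bhattacharyya bound}

Let $BC=2\int\sqrt{pqf_0f_1}\,d\x$. The next statement says that (\ref{eq:bounds}) is at least as tight as the Bhattacharyya bounds. For $p=\frac12$ it is Theorem 4 of \cite{BWHS}. Appendix C gives the classical argument, which applies to all priors.

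\begin{theorem}\label{thm:bc}
For every $p\in(0,1)$,
\begin{align*}
\frac12-\frac12\sqrt{1-BC^2}&\le\frac12-\frac12\sqrt{\Dt_p},\\
\frac12-\frac12\Dt_p&\le\frac12BC .
\end{align*}
\end{theorem}

\section{Estimable Bounds for Domain Adaptation}

For completeness we include the second setting of \cite{BWHS}. Let the source and target domains have densities $f_{\mathrm S},f_{\mathrm T}$ and measurable labeling functions $y_{\mathrm S},y_{\mathrm T}:\R^d\to\{0,1\}$. A measurable classifier $h:\R^d\to\{0,1\}$ has errors $\epsilon_{\mathrm S}=\int|h-y_{\mathrm S}|f_{\mathrm S}\,d\x$ and $\epsilon_{\mathrm T}=\int|h-y_{\mathrm T}|f_{\mathrm T}\,d\x$.

\begin{theorem}\label{thm:da}
For every such $h$,
\[
\epsilon_{\mathrm T}\le\epsilon_{\mathrm S}
+\int|y_{\mathrm S}-y_{\mathrm T}|f_{\mathrm S}\,d\x
+\sqrt{\Dt_{1/2}(f_{\mathrm S},f_{\mathrm T})}.
\]
\end{theorem}

This implies Theorem 5 of \cite{BWHS}, which has a factor 2 before the square root. The proof, in Appendix D, is the total variation argument of Ben-David \emph{et al.} \cite{BD}. By Theorem \ref{thm:limit}, the last term can be estimated from unlabeled samples of equal size from the two domains.

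\section{Conclusion}

We have proved the estimable bounds of \cite{BWHS}, including the limit theorem on which they rest, from two elementary properties of a rooted MST. Lebesgue densities serve only to make the points distinct and the tree unique. The same proof therefore applies to any two distributions on $\R^d$ without atoms, with densities taken relative to their mixture, provided that the MST is selected by a Borel rule depending only on the unlabeled point set.

\appendices

\section{Proof of Theorem \ref{thm:limit}}

We use two textbook results in the following forms.

\emph{Lusin's theorem} \cite[Ch.~7]{Fol}. Given a Borel probability measure on $\R^d$, a real Borel function and $\varepsilon>0$, there is a compact set of measure greater than $1-\varepsilon$ such that the restriction of the function to it is continuous.

\emph{Bounded differences} \cite{McD}. Let $W$ be a function of $N$ independent random variables that has mean zero and changes by at most $b$ when one variable is changed. Then $\Prob(|W|\ge a)\le2\exp\{-2a^2/(Nb^2)\}$ for all $a>0$.

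Root $T$ at vertex 1. For $i\ge2$, let $\pi(i)$ be the parent of $i$ and let $\ell_i=\|\x_i-\x_{\pi(i)}\|$. The pairs $\{i,\pi(i)\}$ list each edge of $T$ exactly once.

\begin{lemma}\label{lem}
(a) For distinct $i,j\ge2$, we have $\min\{\ell_i,\ell_j\}\le\|\x_i-\x_j\|$. (b) Every vertex has degree at most $K=3^d$.
\end{lemma}

\begin{IEEEproof}
No edge on the tree path between two vertices $i$ and $j$ is longer than $\|\x_i-\x_j\|$, since exchanging it for $\{i,j\}$ would give a shorter spanning tree.

(a) One of $i,j$ is not an ancestor of the other, and the path contains the edge from that vertex to its parent.

(b) If $i$ and $j$ are distinct neighbors of $k$, then $\x_i\x_j$ is a longest side of the possibly degenerate triangle $\x_i\x_k\x_j$, so the angle at $\x_k$ is at least $60^\circ$. The unit vectors from $\x_k$ toward its neighbors are thus at least 1 apart. The open balls of radius $\frac12$ around them are disjoint and lie in a ball of radius $\frac32$, so there are at most $3^d$ of them.
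\end{IEEEproof}

By the strong law for each of the two sequences, every bounded Borel function $u$ satisfies
\begin{equation}
\frac1N\sum_{i=1}^Nu(\x_i)\to p\int uf_0\,d\x+q\int uf_1\,d\x=\E u
\label{eq:slln}
\end{equation}
almost surely, simultaneously for all sequences of sizes in the theorem. Identity (\ref{eq:c1}) holds because $T$ has $N-1$ edges and $s_is_j=-1$ on exactly $\C_{m,n}$ of them. We prove (\ref{eq:c2}) and (\ref{eq:c3}) in turn.

\subsection*{Step 1: From signs to their means}

Let
\[
W=\sum_{\{i,j\}\in T}(s_is_j-r_ir_j).
\]
Fix $\varepsilon>0$ and put $c=\varepsilon^2/(4K^2)$. Consider first the law $\Prob^*$ under which the $N$ pairs $(\x_i,s_i)$ are i.i.d., each drawn from class 0 with probability $p$ and from class 1 otherwise. Given the points, the tree is fixed and the signs are independent with means $r_i$. So $W$ has conditional mean zero, and by Lemma \ref{lem}(b) changing one sign changes it by at most $2K$. Bounded differences gives
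\[
\Prob^*(|W|\ge\varepsilon N)\le2e^{-2cN}.
\]

Let $A$ be the event that exactly $m$ signs are positive. Since $W$ is a symmetric function of the pairs, its law under $\Prob^*(\,\cdot\mid A)$ is its law for our samples of sizes $m$ and $n$. Put $t=m/N$ and $H(t)=t\log\frac tp+(1-t)\log\frac{1-t}{q}$. Then
\[
\Prob^*(A)=\binom Nm t^m(1-t)^n\,e^{-NH(t)}\ge\frac{e^{-NH(t)}}{N+1},
\]
because $m$ is a most likely value of the binomial distribution with parameters $N$ and $t$. Hence, whenever $H(m/N)\le c$,
\[
\Prob(|W|\ge\varepsilon N)\le\frac{2e^{-2cN}}{\Prob^*(A)}\le2(N+1)e^{-cN}.
\]
There are fewer than $N$ pairs $(m,n)$ for each $N$, so these bounds have a finite sum. By the Borel--Cantelli lemma, almost surely only finitely many pairs with $H(m/N)\le c$ have $|W|\ge\varepsilon N$. If $m/N\to p$, then $H(m/N)\to0$. Taking $\varepsilon=1,\frac12,\frac13,\dots$ proves (\ref{eq:c2}).

\subsection*{Step 2: From edges to vertices}

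Fix $\varepsilon>0$. By Lusin's theorem there is a compact set $B$ with $\int_{B^c}\phi\,d\x<\varepsilon$ such that $r|_B$ is continuous, hence uniformly continuous. Choose $\delta>0$ so that the values of $r$ at points of $B$ within distance $\delta$ differ by at most $\varepsilon$. Cover $B$ by finitely many sets of diameter at most $\delta$, say $M$ of them.

An edge with $|r_i-r_{\pi(i)}|>\varepsilon$ either has an endpoint outside $B$, or has $\x_i\in B$ and $\ell_i>\delta$. By Lemma \ref{lem}(b), there are at most $K\,\#\{i:\x_i\notin B\}$ edges of the first kind. By Lemma \ref{lem}(a), each covering set contains at most one $\x_i$ with $\ell_i>\delta$, so there are at most $M$ of the second kind. Since $|r|\le1$,
\begin{align*}
\Big|\sum_{\{i,j\}\in T}r_ir_j-\sum_{i=1}^Nr_i^2\Big|
&=\Big|\sum_{i=2}^Nr_i(r_{\pi(i)}-r_i)-r_1^2\Big|\\
&\le\varepsilon N+2K\,\#\{i:\x_i\notin B\}\\
&\qquad+2M+1 .
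\end{align*}
Divide by $N$ and apply (\ref{eq:slln}) to the indicator of $B^c$. Almost surely the limit superior is at most $(1+2K)\varepsilon$. Taking $\varepsilon=1,\frac12,\frac13,\dots$ proves (\ref{eq:c3}).

Finally, (\ref{eq:c1})--(\ref{eq:c3}) and (\ref{eq:slln}) with $u=r^2$ give $1-2\,\C_{m,n}/N\to\E r^2=\Dt_p$. The second limit follows from (\ref{eq:D}), because $mn/N^2\to pq$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:ber}}

Every Borel function $u$ with values in $[0,1]$ satisfies
\begin{equation}
\E u^2\le\E u\le\sqrt{\E u^2},
\label{eq:mom}
\end{equation}
since $u^2\le u$ and the variance of $u$ is nonnegative. The integrand in (\ref{eq:ber}) is $\frac12(1-|r|)\phi$, so $\BER=\frac12-\frac12\E|r|$. Thus (\ref{eq:bounds}) is (\ref{eq:mom}) with $u=|r|$. The two limits follow from Theorem \ref{thm:limit} by continuity. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:bc}}

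For $u=\sqrt{1-r^2}$ we have $\E u=BC$ and $\E u^2=1-\Dt_p$. So (\ref{eq:mom}) gives $BC^2\le1-\Dt_p\le BC$, which yields both claims. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:da}}

Define $\phi$ and $r$ from $f_{\mathrm S}$ and $f_{\mathrm T}$ with $p=\frac12$. Since $0\le|h-y_{\mathrm T}|\le1$,
\begin{align*}
\epsilon_{\mathrm T}-\int|h-y_{\mathrm T}|f_{\mathrm S}\,d\x
&\le\int(f_{\mathrm T}-f_{\mathrm S})_+\,d\x\\
&=\E|r|\le\sqrt{\Dt_{1/2}(f_{\mathrm S},f_{\mathrm T})}.
\end{align*}
The equality uses $\int(f_{\mathrm T}-f_{\mathrm S})\,d\x=0$, and the last inequality is (\ref{eq:mom}). Now use $|h-y_{\mathrm T}|\le|h-y_{\mathrm S}|+|y_{\mathrm S}-y_{\mathrm T}|$. \hfill$\blacksquare$

\end{document}
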